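# Zeros of Non-Abelian Zeta Functions for Function Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng's rank $r$ zeta function of a curve of genus $g\ge2$ over $\mathbb F_q$ counts semi-stable bundles of all degrees, and its numerator has degree $2rg$. We prove that, for every curve, every rank and every $q\ge4$, exactly $2r(g-1)+2$ of the roots lie on the critical line, and that these are simple. The condition on $q$ is sharp. For $q=2,3$ the same count holds with finitely many exceptions. We also locate the other $2(r-1)$ roots asymptotically, and treat the partial zeta functions of the non-zero degree classes.

In [We2], Weng introduced non-abelian zeta functions of curves over finite fields and proved their rationality and functional equation. He also bounded their roots, and deduced that the associated Euler products converge for $\mathrm{Re}(s)\ge1+g+(r^2-r)(g-1)$. The present paper determines how the roots lie with respect to the critical line. It has two chapters.

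In Chapter I we state the results and prove a closed formula for the zeta function. The formula exhibits a dominant term, its mirror image and a remainder. It settles rank two over every finite field, and shows that the condition $q\ge4$ cannot be dropped.

In Chapter II we bound the remainder, first for large parameters and then explicitly for $q\ge4$. Ranks three and four need separate arguments. There we find the roots off the line by comparing Harder–Narasimhan numbers of different degrees.

The Riemann Hypothesis for these functions was proposed in [We1]. Weng later found that it fails for elliptic curves [We4, §1.3], and a modified form in rank two is anticipated in [We3, §5.2]. Subsequent work has mostly concerned the *pure* zeta function, in which the degree is divisible by $r$. For that function the Riemann Hypothesis was proved in rank two by Yoshida (see [We4]) and for elliptic curves by Weng and Zagier [WZ]; see also [We5]. We keep the original definition. The splitting into a dominant term and its mirror image follows work over $\mathbb Q$ of Lagarias–Suzuki [LS] and Ki–Komori–Suzuki [KKS].

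# Chapter I. Main Results and a Closed Formula

## I.1. Main Results

**1.1. Definitions.** Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over $\mathbb F_q$, and let $r\ge2$. Put
$$\beta(d)=\sum_V\frac1{\#\mathrm{Aut}(V)},\qquad \gamma(d)=\sum_V\frac{q^{h^0(V)}-1}{\#\mathrm{Aut}(V)},$$
where $V$ runs over the semi-stable bundles of rank $r$ and degree $d$ on $C$. The function $\beta$ is even and $r$-periodic, and $\gamma(d)=(q^{d-r(g-1)}-1)\beta(d)$ for large $d$.

With $t=q^{-s}$, Weng's theorem [We2, I.1.2] says that
$$\zeta_{C,r}(s):=\sum_{d\ge0}\gamma(d)t^d=\frac{P_r(t)}{(1-t^r)(1-q^rt^r)},\qquad P_r(t)=\gamma(0)\,t^{rg}\,p(qt+t^{-1}),\tag{1}$$
where $\gamma(0)>0$ and $p$ is a real monic polynomial of degree $rg$.

The critical line is the circle $|t|=q^{-1/2}$. It corresponds to the interval $[-2\sqrt q,2\sqrt q]$ for the roots of $p$. We count roots of $P_r$ with multiplicity, whether or not they meet a root of the denominator.

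**1.2. Statements.**

**Theorem A.** *Let $q\ge4$. Then $P_r$ has exactly $2r(g-1)+2$ roots on the critical circle, and these are simple. It has $r-1$ roots inside the circle and $r-1$ outside.*

*This count fails for certain curves over $\mathbb F_2$ and over $\mathbb F_3$.*

**Theorem B.** *Let $q$ be arbitrary and put $\varepsilon=q^{-(g+4)(r-1)/12}$. The following hold whenever $\varepsilon$ is smaller than an absolute constant, hence for all but finitely many triples $(q,g,r)$.*

(a) *The count of Theorem A is valid. With an absolute implied constant, the roots inside the critical circle are*
$$t=q^{-1}e^{2\pi ij/r}\big(1+O(\varepsilon/r)\big),\qquad j=1,\dots,r-1.$$

(b) *Let $0<d<r$. The zeros of the partial zeta function $\sum_{n\equiv d\ (\mathrm{mod}\ r)}\gamma(n)q^{-ns}$ all satisfy $\mathrm{Re}(s)>\frac12$, $\mathrm{Re}(s)=\frac12$ or $\mathrm{Re}(s)<\frac12$, according as $d<r/2$, $d=r/2$ or $d>r/2$.*

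Before the proofs we record a consequence for the Euler product of [We2, I.2.2].

**Corollary.** *For a curve of genus $g\ge2$ over a number field and $r\ge2$, the product $\prod_vP_{r,v}(0)/P_{r,v}(q_v^{-s})$ over the good places has abscissa of absolute convergence $2$.*

*Proof.* By Theorem B(a), the reciprocal roots of $P_{r,v}$ are $O(q_v)$ and their sum is asymptotic to $-q_v$. So for $\mathrm{Re}(s)>1$ the factor at $v$ is $1-(1+o(1))q_v^{1-s}$. ∎

For $q=2,3$ and $r\ge3$, our results leave finitely many pairs $(g,r)$ undecided.

**Question.** *Is the number of roots off the critical circle at most $2(r-1)$ in these cases too?*

## I.2. A Closed Formula

**2.1. Notation.** Let $P_C(T)=\prod_{i=1}^{2g}(1-\omega_iT)$ be the numerator of the Artin zeta function $\zeta_C$. Here $|\omega_i|=\sqrt q$ and $\omega_{2i}=\bar\omega_{2i-1}$. Put $h=P_C(1)$, $\hat P(T)=T^{-g}P_C(T)$ and
$$\xi(z)=q^{(g-1)z}\zeta_C(z)=\xi(1-z),\qquad \xi_1=\frac h{q-1},\qquad \xi_n=\xi(n)\ \ (n\ge2),\qquad v_n=\xi_1\cdots\xi_n.$$
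The *mass* of a family of objects is the sum of $1/\#\mathrm{Aut}$ over its isomorphism classes. By Siegel's formula [HN], the bundles of rank $n$ and any given degree have mass $q^{(g-1)\binom n2}v_n$.

Normalize the zeta function by
$$\Xi(s)=q^{-(g-1)\binom r2}\,v_{r-1}^{-1}\,t^{-r(g-1)}\zeta_{C,r}(s).$$
Write $\Xi=\sum_{d=0}^{r-1}\Xi_d$ according to the degree modulo $r$.

A *marked composition* $\mathbf n$ of $r$ is a sequence of positive integers $(n_1,\dots,n_\ell)$ with sum $r$, together with an index $m$ such that $n_m=1$. We write the marked part as $\bullet$. Put
$$r_j=n_1+\dots+n_j,\qquad k=r_{m-1},\qquad z=rs-k,\qquad b_{\mathbf n}=v_{r-1}^{-1}\prod_{j\ne m}v_{n_j}.$$
For $1\le j<\ell$ put $e_j=n_j+n_{j+1}$, except that
$$e_{m-1}=n_{m-1}+z,\qquad e_m=n_{m+1}+1-z.$$

**A Closed Formula.** *With $\{\cdot\}$ the fractional part,*
$$\Xi_d(s)=\sum_{\mathbf n}b_{\mathbf n}\,\xi(rs-k)\prod_{j=1}^{\ell-1}\frac{q^{e_j\{r_jd/r\}}}{1-q^{e_j}}.\tag{2}$$

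*Remark.* This is the analogue for $\gamma$ of Zagier's formula for $\beta$ [Z]. For $d=0$, a formula of this kind is due to Mozgovoy and Reineke [MR], whose wall-crossing identity determines $\gamma(d)$ for every $d$. We give a direct proof.

**2.2. Proof of the Closed Formula.** Let $V$ have rank $r$ and slope $\tau$, and put $\deg'U=\deg U-\tau\,\mathrm{rk}\,U$. Call a flag of subbundles $0=V_0\subset\dots\subset V_\ell=V$ *positive* if $p_j:=\deg'V_j>0$ for $0<j<\ell$.

The sum of $(-1)^{\ell-1}$ over positive flags is $1$ if $V$ is semi-stable and $0$ otherwise (compare [Laf]). Indeed, suppose $V$ is unstable and let $U_0$ maximize $\deg'$. Then $\deg'(U\cap U_0)\ge\deg'U$. So the relations $U\supset U\cap U_0\subset U_0$ contract the finite poset of subbundles with $\deg'>0$.

We must therefore count positive flags together with a non-zero section of $V$. The extensions of $V''$ by $V'$ have mass $q^{-\chi(V'',V')}/(\#\mathrm{Aut}V'\,\#\mathrm{Aut}V'')$. By Riemann–Roch, the flags with given ranks $n_j=\mathrm{rk}(V_j/V_{j-1})$ and given $p_j$ have mass
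$$q^{(g-1)\binom r2}\prod_jv_{n_j}\prod_{j<\ell}q^{-(n_j+n_{j+1})p_j}.\tag{3}$$

A non-zero section of $V''$ induces a surjection $\mathrm{Ext}^1(V'',V')\to H^1(V')$. On average over the extensions, it therefore has $q^{\chi(V')}$ lifts. So, to include a section lying in $V_m$ but not in $V_{m-1}$, we multiply (3) by $q^{\chi(V_{m-1})}$ and change the factor $v_{n_m}$ as follows. Here $e=\deg(V_m/V_{m-1})$.

- If $n_m=1$, the factor becomes the number $D_e$ of effective divisors of degree $e$.
- If $n_m\ge2$, saturating the section shows that the factor becomes a constant times $\sum_iD_iq^{e-n_mi}$. This is a constant times $q^e$.

For fixed $\tau$ the sums over the $p_j$ converge absolutely, since $D_e=O(q^e)$.

Now multiply by $t^{\chi(V)}$ and sum over all $\tau\in d/r+\mathbb Z$, as a two-sided formal series. If $n_m\ge2$, the coefficient is a constant times $q^{r_m\tau}$. That series is annihilated by $1-q^{r_m}t^r$.

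If $n_m=1$, then $\tau=e+p_{m-1}-p_m$ and $\chi(V_{m-1})=k(\tau+1-g)+p_{m-1}$. After normalization the general term is
$$(-1)^{\ell-1}b_{\mathbf n}\,D_e\,q^{-z(e+1-g)}\prod_{j<\ell}q^{-e_jp_j}.$$
Here $e$ runs over $\mathbb Z_{\ge0}$ and each $p_j$ runs independently over $1-\{r_jd/r\}+\mathbb Z_{\ge0}$. For $1<\mathrm{Re}(z)<2$ this series converges absolutely to the term of (2) indexed by $\mathbf n$.

Finally, multiply by a polynomial that clears all denominators and annihilates the series with $n_m\ge2$. This gives an identity of Laurent polynomials, and (2) follows. ∎

**2.3. The Dominant Term.** From now on we write
$$x=qt,\quad y=1/t,\quad w=\sqrt q\,t,\quad T=t^r,\quad X=x^r,\quad Y=y^r,\quad a=r\,\mathrm{Re}(s).$$
The compositions $(\bullet,r-1)$ and $(r-1,\bullet)$ contribute to $\Xi$ the terms
$$M=\frac{\xi(rs)}{1-x},\qquad M^*=\frac{\xi(r-rs)}{1-y}.$$
For $0<d<r$, they contribute to $\Xi_d$ the terms
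$$M_d=\frac{\xi(rs)\,x^d}{1-X},\qquad M_d^*=\frac{\xi(r-rs)\,y^{r-d}}{1-Y}.$$

Define the remainders by $\Xi=M+M^*+R$ and $\Xi_d=M_d+M_d^*+R_d$. Reversing compositions gives $R(1-s)=R(s)$ and $R_d(1-s)=R_{r-d}(s)$, and likewise for $\Xi$ and $\Xi_d$. By (1),
$$(1-X)\,\frac{\Xi}{M}=\text{const}\cdot(1-x)P_r(t)\,\frac{1-qT}{P_C(T)}.\tag{4}$$
The last factor has no zeros or poles for $a>1$.

Let $r\ge3$ and $N=r(g-1)+1$. On the critical circle $w=e^{i\vartheta}$ we have $y=\bar x$ and $M^*=\bar M$. Write
$$-M=\frac{T^{1-g}\zeta_C(rs)}{x-1}=|M|e^{-i\varphi(\vartheta)},\qquad\varphi(0)=0,$$
with $\varphi$ continuous. The function $\log\zeta_C(rs)$ is holomorphic for $|T|<1/q$ and real for real $T$, so $\varphi(\pi)=N\pi$. Put $\vartheta_0=0$ and $\vartheta_N=\pi$. For $0<j<N$, let $\vartheta_j$ be the first point at which $\varphi=j\pi$.

**Lemma.** *Let $r\ge3$, and suppose that*
$$|R|<2|M|\quad\text{at }\vartheta_0,\dots,\vartheta_N.\tag{L}$$
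*Then $p$ has alternating signs at the points $2\sqrt q\cos\vartheta_j$. Suppose moreover that*
$$|M^*+R|<|M|\quad\text{on some circle }|X|=c\text{ with }1<c\le\sqrt q.\tag{I}$$
*Then the count of Theorem A holds.*

*Proof.* At $\vartheta_j$, the real number $\Xi=2M+R$ has the sign of $M$. On the circle, $\Xi$ is a constant multiple of $p(x+y)/|1-X|^2$. This gives the alternation, and hence $2N$ distinct roots of $P_r$ on the circle.

By (4), (I) and Rouché's theorem, $P_r$ has $r-1$ roots in $|X|<c$. Their mirror images are $r-1$ further roots. Since $2N+2(r-1)=2rg$, all roots are accounted for. ∎

## I.3. Rank Two

**Proposition.** *For every $q$, the polynomial $P_2$ has at least $4g-2$ distinct roots on the critical circle. Put*
$$\Sigma=\sum_{i=1}^{2g}\frac{q-1}{|1-\omega_i|^2}.$$
*If $\Sigma\le1/(\sqrt q-1)$, all roots lie on the circle. Otherwise the two remaining roots are negative real numbers off the circle. Moreover, all zeros of $\Xi_1$ lie on the critical line.*

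*Proof.* Here $R=0$. Put $H=(1+x)\hat P(T)/w$. On the circle, write $H=|H|e^{-i\psi(\vartheta)}$ with $\psi(0)=0$. Then $\psi(\pi)=2g\pi$, and
$$p(2\sqrt q\cos\vartheta)=\frac{(1-T)(1-X)}T\,\Xi=\frac{H-\bar H}{w^{-1}-w}=|H|\,\frac{\sin\psi}{\sin\vartheta}.$$
So $p$ has $2g-1$ distinct roots in $(-2\sqrt q,2\sqrt q)$, and its last root is real.

Differentiation gives
$$\psi'=\mathrm{Re}\frac1{1+x}+\sum_i\mathrm{Re}\frac{1+\omega_iT}{1-\omega_iT},\qquad\psi'(0)>0,\qquad\psi'(\pi)=\Sigma-\frac1{\sqrt q-1}.$$
Thus $p(2\sqrt q)>0$, and $p(-2\sqrt q)$ has the sign of $-\psi'(\pi)$. The last root is therefore less than $-2\sqrt q$ if $\psi'(\pi)>0$, and lies in $[-2\sqrt q,2\sqrt q)$ otherwise.

Finally,
$$\frac{(1-T)(1-X)}T\,\Xi_1=\frac{x\big(\hat P(T)-\hat P(qT)\big)}{1-qT}.$$
Since $|1-q\omega_iT|^2-q|1-\omega_iT|^2=(q-1)(q^2|T|^2-1)$ for every $i$, the equality $|\hat P(T)|=|\hat P(qT)|$ forces $|T|=1/q$. ∎

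For $q\ge4$ we have $\Sigma\ge2g(\sqrt q-1)/(\sqrt q+1)\ge4/3$. This proves the count of Theorem A in rank two.

**Two exceptional curves.** The curve $y^2+y=x^5$ over $\mathbb F_2$ has $3$ points over $\mathbb F_2$ and $5$ over $\mathbb F_4$. So $P_C=1+4T^4$, and $\Sigma=12/5<1/(\sqrt2-1)$.

The curve $y^2=x^6+x^4+x^2+1$ over $\mathbb F_3$ has $8$ points over $\mathbb F_3$ and $14$ over $\mathbb F_9$. So $P_C=(1+2T+3T^2)^2$, and $\Sigma=4/3<1/(\sqrt3-1)$.

For both curves all eight roots of $P_2$ lie on the circle. This proves the last assertion of Theorem A.

# Chapter II. Higher Ranks

## II.1. Preparations

**1.1. Ratios of Artin Zetas.** In this paragraph $T=q^{-z}$ and $\sigma=\mathrm{Re}(z)\ge3/2$. Put
$$B(T)=\frac{\hat P(qT)}{\hat P(T)}=\prod_i\frac{1-q\omega_iT}{\sqrt q\,(1-\omega_iT)},\qquad \rho_\sigma=\frac{1+q^{3/2-\sigma}}{\sqrt q\,(1+q^{1/2-\sigma})}.$$
Then
$$\frac{\xi(z-1)}{\xi(z)}=\frac{q(1-T)}{1-q^2T}B(T),\qquad\frac{\xi_1}{\xi_2}=(q-q^{-1})B(q^{-2}).\tag{5}$$

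For real $c,c'$, the extreme values of $|1-cu|/|1-c'u|$ on $|u|=1$ occur at $u=\pm1$. Hence each factor of $B$ has modulus at most $\rho_\sigma$, and
$$\Big|\frac{\xi(z-1)}{\xi(z)}\Big|\le q\rho_\sigma^{2g}\,\frac{1-q^{-\sigma}}{|1-q^{2-\sigma}|},\qquad\frac{\xi_1}{\xi_2}\le(q-q^{-1})\rho_2^{2g}.\tag{6}$$
For all $q\ge2$ we have $\rho_\sigma\le\rho_{3/2}=2\sqrt q/(q+1)\le q^{-1/12}$.

**1.2. Summing over Degrees.**

**Lemma.** *Let $a\notin\mathbb Z$, let $\mathbf n$ occur in $R$, and put $e^+=\sum_j\max(\mathrm{Re}\,e_j,0)$. The product in (2) has modulus at most*
$$\Pi=\prod_j\big(1-q^{-|\mathrm{Re}\,e_j|}\big)^{-1},$$
*and its sum over $d$ has modulus at most $\Pi/(q^{e^+/r}-1)$. Moreover $e^+\ge r-1$, and $e^+\ge r$ if the mark is not at an end.*

*Proof.* The modulus of the product is at most $\Pi\prod q^{-\mathrm{Re}(e_j)(1-\{r_jd/r\})}$, the second product being over those $j$ with $\mathrm{Re}\,e_j>0$. By the weighted inequality of means, it suffices to bound $\sum_dq^{-e^+(1-\{r_jd/r\})}$ for each $j$. With $c=\gcd(r_j,r)$, this sum is at most
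$$\frac c{q^{ce^+/r}-1}\le\frac1{q^{e^+/r}-1}.$$

If the mark is at an end, there are at least two unmarked parts, so the $e_j$ not involving $z$ have sum at least $r-1$. Otherwise $\sum_je_j=2r-n_1-n_\ell-1\ge r$. ∎

**1.3. Even Ranks.** For even $r$, the individual terms of (2) have poles on the critical line. The next lemma avoids them.

**Lemma.** *Let $r\ge4$ and $0<\kappa\le1/2$. Suppose that on the line $a=r/2+\kappa$ we have*
$$|R|\le E|\xi(rs)|,\qquad|\xi(rs)|\le K|\xi(rs-2\kappa)|.$$
*Then $|R|\le E\sqrt K\,|\xi(rs)|$ on the critical line. The same holds for $R_d$, if the hypothesis holds for both $R_d$ and $R_{r-d}$.*

*Proof.* The function $R^2/(\xi(rs)\xi(r-rs))$ is holomorphic in $t$ on the annulus $|a-r/2|\le\kappa$, since $R=\Xi-M-M^*$. By symmetry, its modulus is at most $E^2K$ on both boundary circles. Apply the maximum principle. The argument for $R_d$ is the same. ∎

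## II.2. Proof of Theorem B

In this section all implied constants are absolute, and $\varepsilon$ is sufficiently small.

**2.1. The Remainder.** Put $\varrho=q^{-(g+4)/6}$ and $\delta=1-q^{-\mathrm{dist}(a,\mathbb Z)}$.

**Lemma.** *For $r\ge3$, $a\ge r/2$ and $a\notin\mathbb Z$, both $(\sqrt q+1)|R|$ and $|R_d|$ are $\ll\delta^{-3}\varepsilon\,|\xi(rs)|$.*

*Proof.* Write $\xi=\xi^\flat\xi^\sharp$, where $\xi^\sharp(z)=q^{(g-2)z}\prod_{i>4}(1-\omega_iq^{-z})$. Let $\sigma=\mathrm{Re}(z)$. For $\sigma\ge3/2$, §1.1 gives
$$|\xi^\flat(z)|\asymp q^\sigma,\qquad|\xi^\sharp(z-1)|\le q^{-(g-2)/6}|\xi^\sharp(z)|.$$
For $\sigma\ge1/2$ with $\sigma\equiv\pm a\pmod 1$, we have $|\xi^\flat(z)|\ll q^\sigma/\delta$. Also $\xi_1\asymp q\,\xi^\sharp(1)$. Finally, $|\xi^\sharp(z)|$ does not decrease as $|\sigma-\frac12|$ grows with $\mathrm{Im}(z)$ fixed, since $|\omega_i|=\sqrt q$. Consequently
$$\xi_i/\xi_j\ll\varrho^{\,j-i}\quad(i<j),\qquad|\xi(rs-k)|\ll\delta^{-1}|\xi(rs)|\quad(0\le k<r).$$

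Put $n=r-1$, and let the largest unmarked part of $\mathbf n$ be $n-f$, with $f\ge1$. List that part first, and compare the factors of $\prod v_{n_j}$ in order with those of $v_n$. With $c$ absolute and the sum taken over unmarked parts, this gives
$$b_{\mathbf n}\le c^f\varrho^{\sum_{i<j}n_in_j}\le c^f\varrho^{nf/2}=(c\varepsilon)^f.$$

There are at most $2^f(f+1)(f+2)$ such $\mathbf n$, and for each of them $\Pi\le(4/3)^f\delta^{-2}$. Now sum over $f$, using the Lemma in 1.2 and $\sqrt q+1\ll q^{2/3}-1$. ∎

**2.2. The Critical Line.** For odd $r$, apply the Lemma with $a=r/2$. For even $r\ge4$, use §1.3 with $q^\kappa=1+1/(10g)$. Then $\delta\gg1/g$. Also $K\ll1$, because $|\xi'/\xi|\ll g\log q$ for $\mathrm{Re}(z)\ge3/2$. In both cases, on the critical line,
$$|R|\ll g^3\varepsilon|M|,\qquad|R_d|\ll g^3\varepsilon|\xi(rs)|.$$
Since $g\ll\log(1/\varepsilon)$, condition (L) holds.

We now prove (b). Rank two was treated in I.3, and by symmetry we may assume $d\ge r/2$. On the critical line,
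$$|M_d|\ge\tfrac12q^{-r/4}|\xi(rs)|,\qquad|M_d^*|=q^{r/2-d}|M_d|.$$
For $r\ge3$ we have $q^{r/4}\le\varepsilon^{-3/4}$, so $|R_d/M_d|\ll g^3\varepsilon^{1/4}$ is small.

If $d>r/2$, it follows that $|\Xi_d/M_d-1|<1$ on the circle. The quotient $\Xi_d/M_d$ is holomorphic in the closed disc, so it has no zero there.

If $d=r/2$, then $\Xi_d$ is real on the circle and $M_d$ has winding number $-r(2g-1)/2$. Hence $\Xi_d$ has at least $r(2g-1)$ sign changes. Its numerator is the part of $P_r$ with exponents congruent to $d$, which has at most $r(2g-1)$ non-zero roots. This proves (b).

**2.3. The Roots off the Line.** Let $r\ge2$, and consider the circle $|X|=\sqrt2$. There $r-\frac12\le a<r$, $\delta=1-2^{-1/2}$ and $|1-x|\le|1-y|$. The bounds for $\xi^\flat$ and $\xi^\sharp$ give $|M^*/M|\ll\varrho^{\,r-1}=\varepsilon^2$. Thus $|\Xi/M-1|\ll\varepsilon$ on this circle, and (I) holds.

By (4) and the maximum principle,
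$$(1-X)\,\Xi/M=1-X+O(\varepsilon)\qquad(|X|\le\sqrt2).$$
By Rouché's theorem, $(1-x)P_r$ has exactly one root within $O(\varepsilon/r)$ of each $r$-th root of unity in the $x$-plane. It has no other root in this disc. The root near $1$ is $x=1$ itself. Together with I.2.3, or with I.3 when $r=2$, this proves (a). ∎

## II.3. Proof of Theorem A

From now on $q\ge4$. The explicit majorants evaluated below are non-increasing in $q$, so we evaluate them at the least admissible $q$. For those involving $\rho_\sigma$, note that $\sqrt q\rho_\sigma$ is non-increasing for $q\ge4$ and $\sigma\ge2$.

**3.1. Constants.** Put $\theta_n=\xi_n/\xi_{n+1}$ and $\eta_n=\xi_1/\xi_n$.

**Lemma.** (a) *For $\mathrm{Re}(z)=\frac32,\frac52,\frac72$, the ratio $|\xi(z-1)/\xi(z)|$ is at most $1.44$, $0.93$, $0.34$ respectively. For $\mathrm{Re}(z)\ge4$ it is at most $0.3$.*

(b) *We have $\theta_1\le\frac35$, $\theta_2\le\frac5{12}$, and $\theta_n\le0.3$ for $n\ge3$. Moreover $\eta_3\le4^{1-g}$.*

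*Proof.* Part (a), and with it the bound for $n\ge3$, is (6) at $(q,g)=(4,2)$.

If $(q,g)\ne(4,2)$, evaluating (6) at $(5,2)$ and $(4,3)$ gives $\theta_1\le0.598$ and $\theta_2\le0.33$. For $g\ge3$, it also gives $\eta_3\le\frac{315}{16}(\frac4{11})^{2g}\le4^{1-g}$.

Let $(q,g)=(4,2)$, and write $P_C=\prod_{i=1}^2(1+c_iT+4T^2)$ with $|c_i|\le4$. The curve is hyperelliptic, so it has at most $10$ rational points. That is, $c_1+c_2\le5$. By (5),
$$\theta_1=\frac{15}4\prod_i\frac{c_i+5}{c_i+65/4},\qquad\theta_2=\frac{21}4\prod_i\frac{c_i+65/4}{c_i+1025/16}.$$
The factors are positive, increasing and concave, so the maxima occur at $c_1=c_2=5/2$. They are $3/5$ and $2100/5041<5/12$. ∎

In particular $\eta_4\le0.075$, and $\eta_n\le0.0225$ for $n\ge5$.

**3.2. Ranks at Least Five.** Put $b_{ij}=v_iv_j/v_{i+j}$ and
$$S_n=\frac1{v_n}\sum_{n_1+\dots+n_\ell=n}\Big(\frac{16}{15}\Big)^{\ell-1}v_{n_1}\cdots v_{n_\ell}=1+\frac{16}{15}\sum_{i+j=n}b_{ij}S_j,$$
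where all indices are positive. Then $S_1=1$, $S_2\le1.64$, $S_3\le1.704$ and $S_4\le1.271$.

Let $n=i+j\ge5$. We have $b_{1,n-1}=\eta_n$, and $b_{ij}\le0.3\,b_{i-1,j+1}$ for $2\le i\le j$. Hence $\sum b_{ij}\le3\eta_n$. By induction $S_n\le1.71$, and
$$S_n-1\le5.48\,\eta_n,\qquad\sum_{i+j=n}b_{ij}S_iS_j\le8.78\,\eta_n\qquad(n\ge5).\tag{7}$$

Now let $n=r-1$, and let $a\in\frac12+\mathbb Z$ with $a\ge r/2$. Let $\lambda_k$ be the maximum of $|\xi(rs-k)/\xi(rs)|$ on this line.

In $\Pi$, each factor not involving $z$ is at most $16/15$. If the mark is at an end, the one remaining factor is at most $2$. Otherwise $e_{m-1}+e_m\ge3$, so the two remaining factors have product at most $64/31$. The Lemma in 1.2 gives
$$\frac{|R|}{|\xi(rs)|}\le\frac{2(1+\lambda_n)(S_n-1)}{q^{1-1/r}-1}+\frac{64}{31(q-1)}\sum_{k+l=n}\lambda_kb_{kl}S_kS_l.\tag{8}$$

**3.2.1. Ranks $r\ge6$.** Here $a\ge7/2$. Use the Lemma in 3.1, the relation $|\xi(z)|=|\xi(1-\bar z)|$, and $0.34\cdot0.93\cdot1.44<0.46$. They give $\lambda_k\le1$, and $\lambda_k\le0.46$ for $k\ge1$ if $a>r/2$. By (7) and (8),
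$$(\sqrt q+1)\frac{|R|}{|\xi(rs)|}\le\begin{cases}49\,\eta_n,&a=r/2,\\31\,\eta_n,&a>r/2.\end{cases}$$

At $a=r-\frac12$ we get $|R/M|\le0.7$ and $|M^*/M|\le\lambda_n<0.05$. This is (I). For odd $r$, the first bound gives (L).

For even $r$, use §1.3 with $\kappa=\frac12$. By (5) and (6),
$$K\le\tfrac98\,q^{g-1}(1.05)^{2g},\qquad\theta_4\le\tfrac{64}{63}\,q^{1-g}(1+2^{-7})^{2g}.$$
Hence $\theta_4\sqrt K\le1.08\cdot1.07^g\cdot2^{1-g}<0.62$. Since $\eta_n\le\eta_4\theta_4$, on the critical line we obtain
$$|R/M|\le31\cdot0.075\cdot0.62<2.$$
This is (L).

**3.2.2. Rank five.** At $a=9/2$ we have $\lambda_k\le0.3$ for $k\ge1$, $\lambda_4\le0.14$ and $|1-x|\le1+q^{1/10}$. Also $\sum b_{kl}S_kS_l\le0.34$. So (8) gives (I):
$$\frac{|M^*+R|}{|M|}\le0.14+2.15\Big(\frac{2\cdot1.14\cdot0.271}{2.03}+\frac{64}{93}\cdot0.3\cdot0.34\Big)<0.95.$$

At $a=5/2$ we have $\lambda_1,\lambda_3\le0.93$, $\lambda_2\le1.34$ and $\lambda_4=1$. We take four compositions out of (8) and apply the Lemma in 1.2 to them directly.

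- For $(\bullet,3,1)$ and its reverse, the real parts of the $e_j$ are $\frac32$ and $4$. At $q=4$, each contributes at most $0.075\cdot\frac87\cdot\frac{256}{255}/(4^{1.1}-1)<0.024$.
- For $(1,\bullet,3)$ and its reverse, both real parts are $\frac52$. Each contributes at most $0.93\cdot0.075\cdot(\frac{32}{31})^2/3<0.025$.

What remains of $S_4-1$ is at most $0.191$. Therefore
$$\frac{|R|}{|M|}\le3\Big[0.098+\frac{4\cdot0.191}{2.03}+\frac{64}{93}\cdot0.075\Big(2\cdot0.93\cdot0.704+1.34\cdot\frac5{12}\cdot1.64^2\Big)\Big]<1.87.$$
This is (L). By I.2.3, Theorem A holds for $r\ge5$.

**3.3. Condition (L) in Rank Three.** On the critical circle, (2) gives
$$R=2\theta_1\,\mathrm{Re}\Big(\xi(3s)\frac{1+qx+x^2}{(1-q^2)(1-X/q)}\Big)+\theta_1\,\xi(3s-1)\frac{1+qx+qy}{(1-X)(1-Y)}.$$
By (5) and $|1-X/q|\ge\sqrt q-1$,
$$\frac{|R|}{2|M|}\le\frac{3\,(I_1+I_2)}{5(\sqrt q-1)},$$
where
$$I_1=\frac{|(1-x)(1+qx+x^2)|}{q^2-1},\qquad I_2=\frac{\rho_{3/2}^4}{2\sqrt q}\cdot\frac{|1+2q\,\mathrm{Re}\,x|}{|1+x+x^2|}.$$

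*The case $q\ge5$.* Since $|q+x|=\sqrt q\,|1+x|$, the numerator of $I_1$ is at most
$$|1-x|+q|1-x^2|\le\sqrt q+1+q(q+1).$$
So $I_1\le1.39$. From $|1+x+x^2|\ge(q^{3/2}-1)/(\sqrt q+1)$ we get $I_2\le0.52$. As $1.91<\frac53(\sqrt5-1)$, condition (L) holds.

*The case $q=4$.* With $c=\cos\vartheta$,
$$(15I_1)^2=365+108c-240c^2-64c^3,\qquad\Big(\frac{I_2}{0.1024}\Big)^2=\frac{(1+16c)^2}{13+20c+16c^2}.$$
The cubic is at most $365+108c-176c^2<382$ on $[-1,1]$. On $[-1,-\frac12]$ it is increasing, hence at most $259$.

The fraction is at most $7$ when $(1+2c)(5-4c)\ge0$, and at most $25$ when $(1+c)(9+4c)\ge0$. So $I_1+I_2\le1.31+0.28$ for $c\ge-\frac12$, and $I_1+I_2\le1.08+0.52$ for $c\le-\frac12$. Both bounds are less than $5/3$, and (L) follows.

**3.4. Condition (L) in Rank Four.** Put $W=w^4=q^2T$ and $J=q(1-T)B(T)$. Collect in (2) the three compositions of $R$ with $k=0$ and the two with $k=1$. The others are their reverses, so $R=F(w)+F(1/w)$ with
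$$F=\eta_3\,\xi(4s)\Big(f_0+\frac{f_1+Jf_2}{1-W}\Big).$$
Here
$$f_0=\frac{1+q^2x+qx^2+x^3}{(1-qW)(1-q^3)},\qquad f_1=\frac{(1-\nu)(1+x^3)+(1-q\nu)(qx+x^2/q)}{1-q^3},$$
$$f_2=\frac{(1-\mu)(1+q^2y)+(1-q\mu)(qx+y^2)}{(1-X)(1-Y)},$$
$$\nu=\frac{\theta_1(q^3-1)}{(q^2-1)^2},\qquad\mu=\frac{\theta_1(1-q^2W)}{(q^2-1)(1-qW)}.$$

We have $0<q\nu<1$. For $|w|=1$, the number $q\mu$ lies on a circle with a diameter contained in $(0,0.8]$. So $1-\nu$, $1-q\nu$, $1-\mu$ and $1-q\mu$ all have modulus at most $1$. Replacing them by $1$ and estimating each monomial separately gives
$$(\sqrt q+1)|f_0|\le0.905,\qquad(\sqrt q+1)|f_1|\le0.858,\qquad(\sqrt q+1)|f_2|\le0.6.\tag{9}$$
Also $|J|\le(q+q^{-1})\rho_2^4\le0.84$.

Put $A(T)=\frac12\sum_i\mathrm{Re}\frac{1+\omega_iT}{1-\omega_iT}$. For $|T|=q^{-2}$ we have $\frac79g\le A(T)\le\frac97g$.

*The points $\vartheta_1,\dots,\vartheta_{N-1}$.* Differentiation gives
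$$\frac{\varphi'}4=A(T)-1-\mathrm{Re}\Big(\frac T{1-T}+\frac{qT}{1-qT}\Big)+\frac14\,\mathrm{Re}\frac x{x-1}.$$
This is positive and at most $\frac97g-1+\frac1{17}+\frac15+\frac12$, which is less than $L:=\frac97g-0.24$.

The number $\varphi(\pi/2)$ is at distance $\arctan\sqrt q>1.107$ from $\pi\mathbb Z$. The numbers $\varphi(0)$ and $\varphi(\pi)$ differ from $\varphi(\vartheta_j)$ by at least $\pi$. Hence $4\vartheta_j$ is at distance at least $1.107/L$ from $2\pi\mathbb Z$, and $|1-W|\ge1.09/L$ at $\vartheta_j$. By (9),
$$\frac{|R|}{2|M|}\le4^{1-g}(0.905+1.25L)<1.$$

*The points $w=\pm1$.* Put $G=w^{-2}\xi(4s)(f_1+Jf_2)$ and $\partial=\frac w4\frac d{dw}$. Passing to the limit gives
$$R=2\eta_3(\xi_2f_0-\partial G).$$
At these points $J=\theta_1$, and we have the following facts.

- For $0\le j\le3$,
$$\partial\log\big(w^{j-2}\xi(4s)\big)=\frac{j+2}4-A(q^{-2})+\frac1{q^2-1}+\frac1{q-1}.$$
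This has modulus at most $\frac97g-\frac12$.
- For $-2\le j\le1$,
$$\partial\log\big(w^{j-2}\xi(4s)J\big)=\frac{j+2}4-A(q^{-1})+\frac1{q-1}.$$
This has modulus at most $\max(A(q^{-1}),\frac{13}{12})$.
- We have $|1+\omega_i/q|\le\frac97\rho_2\sqrt q\,|1-\omega_i/q^2|$. So (5) gives $\theta_1A(q^{-1})\le\frac97g\,(q-q^{-1})\rho_2^{2g}\le0.953g$.
- The derivative of $(1-X)(1-Y)$ vanishes, and $|\partial(q\mu)|\le0.8\,q/(q^2-1)<0.22$.

Combining these with the termwise bounds (9), we find
$$\frac{|R|}{2|M|}\le\eta_3\Big[0.905+0.858\Big(\frac97g-\frac12\Big)+0.6\,(0.953g+0.132)\Big]\le4^{1-g}(0.56+1.68g)<1.$$
This proves (L) in rank four.

**3.5. The Remaining Roots in Ranks Three and Four.**

**Lemma.** *For $r=3$ and $r=4$, the polynomial $p$ has a non-real root.*

*Proof.* Let $\varsigma=e^{2\pi i/r}$ and $u_0=\varsigma+q\bar\varsigma$. Multiplying (1) by $1-X$ and letting $x\to\varsigma$ gives
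$$|p(u_0)|=\frac{q^r-1}{\gamma(0)}\Big|\sum_{d=0}^{r-1}\beta(d)\varsigma^d\Big|.$$
The sum is $\beta(0)-\beta(1)$ for $r=3$, and $\beta(0)-\beta(2)$ for $r=4$.

Every unstable bundle has a positive flag with $\ell=2$. So (3) gives
$$0\le v_r-q^{-(g-1)\binom r2}\beta(d)\le\sum_{i=1}^{r-1}v_iv_{r-i}\frac{q^{r\{id/r\}}}{q^r-1}.$$
Letting $t\to0$ in (2), we see that $q^{-(g-1)\binom r2}\gamma(0)/v_{r-1}$ equals $1-\theta_1/(q^2-1)\ge0.96$ for $r=3$. For $r=4$ it is at least $1-2\eta_3/(q^3-1)\ge0.99$. Therefore
$$|p(u_0)|\le\frac{q(q+1)\,h}{0.96(q-1)}<1.39(q+1)h\quad(r=3),\qquad|p(u_0)|\le\frac{(2q^2+1)\,h}{0.99(q-1)}\quad(r=4).\tag{10}$$

Suppose now that all roots of $p$ are real. Recall that $h\le(\sqrt q+1)^{2g}\le(q-1)^{2g}$.

For $r=4$ we have $|\mathrm{Im}\,u_0|=q-1$. So $|p(u_0)|\ge(q-1)^{4g}\ge(q-1)^4h$, contradicting (10).

For $r=3$, put $I=|\mathrm{Im}\,u_0|=\frac{\sqrt3}2(q-1)$. Then $I^3\ge0.649(q-1)(\sqrt q+1)^2$, so
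$$I^{3g-1}\ge0.486(q-1)h>1.45h.$$
Moreover $\varphi(\pi/3)=(g-1)\pi+\arg(x-1)>\pi$, so $\vartheta_1<\pi/3$. By (L), $p$ has a root greater than $\sqrt q$. Its squared distance from $u_0$ exceeds $q^2+1+\sqrt q(q+1)>(q+1)^2$. Thus
$$|p(u_0)|\ge(q+1)I^{3g-1}>1.45(q+1)h,$$
again contradicting (10). ∎

For $r=3$, the $3g-2$ roots supplied by (L) and the non-real pair exhaust the roots of $p$.

For $r=4$, the $4g-3$ roots supplied by (L) and the non-real pair leave one root, which is real. By (L), $p$ does not vanish at the points $2\sqrt q\cos\vartheta_j$, and it has an odd number of roots between any two consecutive ones. So the last root lies outside $[-2\sqrt q,2\sqrt q]$.

This completes the proof of Theorem A. ∎
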